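\documentclass[11pt,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\ci}{\,{\perp\!\!\!\perp}\,}
\newcommand{\cd}{\,|\,}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\crit}{\rightsquigarrow}
\newcommand{\halmos}{\hfill$\Box$}

\title{Conditional Independence\\ in Max-linear and Max-stable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
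Am\'endola, Kl\"uppelberg, Lauritzen and Tran described conditional independence in max-linear Bayesian networks. We give a description that needs no network and no finiteness of the spectral measure. To each value of the conditioning variables we attach a \emph{shock graph}, and we prove that separation in this graph is necessary and sufficient for conditional independence in every max-stable distribution, and in every max-linear model with atom-free innovations. In the context-free case we obtain a finite criterion for an arbitrary coefficient matrix. For Bayesian networks it replaces the tropical eigenvalue condition by the signs of two $2\times2$ minors. We also show that every max-stable distribution with a density is faithful to a bidirected graph. Separation remains sufficient for all max-infinitely divisible distributions with continuous margins, but in that class it is not necessary.
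\end{abstract}

\section{Introduction}

Max-linear Bayesian networks go back to \cite{GK}, where they describe the propagation of extreme events along a directed acyclic graph (DAG). They belong to the wider class of \emph{max-linear models}
\begin{equation}\label{eq:ml}
X_v=\bigvee_{r\in W}a_{vr}Z_r,\qquad v\in V.
\end{equation}
Here $V$ and $W$ are finite, $A=(a_{vr})$ is a non-negative matrix without zero rows or columns, and the \emph{innovations} $Z_r$ are independent, positive and atom-free. We write $X=A\odot Z$. A network with edge weights $C$ is the case where $W=V$ and $A$ is the Kleene star $C^*$: the entry $c^*_{vr}$ is the largest weight of a directed path from $r$ to $v$, and $c^*_{vv}=1$. With standard Fr\'echet innovations, \eqref{eq:ml} gives the max-stable vectors whose spectral measure has finite support.

Conditional independence is understood at two ends of this range of models. For networks, Am\'endola, Kl\"uppelberg, Lauritzen and Tran \cite{AKLT} characterize it by $*$-separation. They apply this criterion to a source DAG when the values of the conditioning variables, the \emph{context}, are given. In the context-free case they apply it to a critical DAG, and test each connecting path by a tropical eigenvalue. Their analysis uses that each node has its own innovation and that $C^*$ is idempotent. Later work on Markov equivalence \cite{AHST}, polyhedral structure \cite{BFHN} and structure learning \cite{AHN} also concerns networks. At the other end, Papastathopoulos and Strokorb \cite{PS} prove a necessary condition: if a max-stable vector has a positive continuous density, then conditionally independent subvectors are independent. We know of no characterization for general max-stable vectors, even for those with a density.

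Three examples show what a general criterion has to capture. The first is a weighted version of an example in \cite[Section~6.2]{AKLT}.

\begin{example}[Pentagon]\label{ex:pentagon}
Consider the network with edges $1\to4\leftarrow3\to2\leftarrow5\leftarrow1$ and innovations with positive densities. Given $\{4,5\}$, the path $1\to4\leftarrow3\to2$ is $*$-connecting in the critical DAG for all weights. Yet Corollary~\ref{cor:network} will show that
\[
X_1\ci X_2\cd X_{\{4,5\}}\iff c_{23}c_{41}\le c_{25}c_{51}c_{43}.
\]
So the answer is decided by one $2\times2$ minor of $C^*$. \halmos
\end{example}

\begin{example}[Singular collider]\label{ex:singular}
Let $X_1=Z_1$, $X_2=Z_2$ and $X_3=Z_1\vee Z_2\vee Z_3$. Suppose that the innovations are atom-free with support $(0,\infty)$, and that the laws of $Z_1$ and $Z_2$ are mutually singular. The value of $X_3$ then rules out one of $Z_1,Z_2$ as the maximum, and $X_1\ci X_2\cd X_3$ in spite of the collider. Hence the completeness statements in \cite{AKLT} need an assumption on the innovations, such as positive densities. Theorem~\ref{thm:free} identifies the exact condition. \halmos
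\end{example}

\begin{example}[Bridge]\label{ex:bridge}
Let $Z_1$, $Z_4$ and $(Y_2,Y_3)$ be independent and max-stable with standard Fr\'echet margins, and put
\[
X_1=Z_1,\qquad X_2=Z_1\vee Y_2,\qquad X_3=Y_3\vee Z_4,\qquad X_4=Z_4.
\]
If $Y_2=Y_3$, then $X_1\ci X_4\cd X_{\{2,3\}}$, in line with the rule of \cite{AKLT} that a connecting path has at most one collider. If $(Y_2,Y_3)$ is dependent with a logistic distribution, this independence fails (Example~\ref{ex:bridge2}). Beyond max-linear models, longer paths therefore matter. \halmos
\end{example}

All these vectors are coordinatewise maxima of a Poisson process of \emph{shocks}. Given $X_K=x$, a shock \emph{reaches} a node in $K$ if it attains the observed value there. It reaches a node $v\notin K$ if it exceeds the essential infimum of $X_v$ in this context. The \emph{shock graph} $\G(x)$ joins two nodes if, with positive conditional probability, one shock reaches both. Our main result is {\bf Theorem}~\ref{thm:main}, which reads as follows.

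\begin{maintheorem}
Let $X$ be any max-stable vector with non-degenerate margins, or any max-linear model \eqref{eq:ml}. For disjoint $I,J,K\subseteq V$ and almost every context $x$, we have $X_I\ci X_J\cd X_K=x$ if and only if $\G(x)$ has no path from $I$ to $J$ whose inner nodes all lie in $K$.
\end{maintheorem}

No genericity, density or support condition is imposed. In two cases we eliminate the context altogether. {\bf Theorem}~\ref{thm:free} gives a finite criterion for an arbitrary matrix $A$ and innovations with full support; for networks it reduces to the two inequalities in Corollary~\ref{cor:network}. {\bf Theorem}~\ref{thm:density} shows that a max-stable vector with a density is faithful to the bidirected graph of its dependent pairs. This contains the theorem of \cite{PS}, without positivity or continuity, and turns it into an equivalence. For max-infinitely divisible vectors, separation is always sufficient ({\bf Theorem}~\ref{thm:markov}), and under a diffuseness condition it is necessary for all but countably many powers of the distribution function ({\bf Theorem}~\ref{thm:powers}). Examples~\ref{ex:frailty} and~\ref{ex:antidiagonal} show that neither qualification can be dropped.

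We build on the conditional distributions found by Wang and Stoev \cite{WS} for max-linear models and by Dombry and Eyi-Minko \cite{DE} in general. The comparison of exponential and polynomial growth under scaling is taken from \cite{PS}. The switching argument in Lemma~\ref{lem:poly} is modelled on the path identities for monomer-dimer systems in \cite{HL}.

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:graphs} defines the graphs. In Section~\ref{sec:rep} we put the conditional distribution in product form and show that the supports of its factors are nested. Section~\ref{sec:markov} proves the Markov property and Section~\ref{sec:complete} proves completeness. Section~\ref{sec:outlook} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph terminology}
Let $\G$ be an undirected graph on $V$ and let $I,J,K\subseteq V$ be disjoint. A path from a node in $I$ to a node in $J$ is \emph{connecting} if all its inner nodes lie in $K$; in particular a single edge is connecting. If there is no such path we write $I\perp J\cd K$ in $\G$. This is the usual separation for bidirected, or covariance, graphs \cite{Kau}.

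\subsection{Shock models}
Let $E=[0,\infty)^V$. Inequalities between vectors are coordinatewise, and $y'<y$ means strict inequality in every coordinate. We use $0\cdot\infty=0$, and an empty maximum is $0$.

\begin{definition}
Let $\Phi$ be a Poisson process on $E\setminus\{0\}$ with $\sigma$-finite intensity $\Lambda$. Its points are called \emph{shocks}. The vector $X$ with $X_v=\sup_{w\in\Phi}w_v$ is a \emph{shock model} with \emph{exponent measure} $\Lambda$ if every $X_v$ is finite and atom-free. The model with exponent measure $t\Lambda$, $t>0$, is the \emph{$t$-th power} of $X$.
\end{definition}

Up to increasing transformations of the coordinates, shock models are the max-infinitely divisible vectors with continuous margins \cite[Chapter~5]{Res}. Let $\ell_v$ be the left endpoint of the law of $X_v$. Since $\P(X_v\le s)=\exp\{-\Lambda(w_v>s)\}$ is continuous in $s$, we have $\Lambda(w_v>s)<\infty$ and $\Lambda(w_v=s)=0$ for $s>\ell_v$. Almost surely $X_v>\ell_v$, and exactly one shock attains $X_v$.

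For non-empty $B\subseteq V$ put $U_B=\prod_{v\in B}(\ell_v,\infty)$. We disintegrate the restriction of $\Lambda$ to $\{w_B\in U_B\}$ as $\nu_B(dy)\,Q_B(y,dw)$. Here $\nu_B$ is the $\sigma$-finite image measure on $U_B$, and $Q_B(y,\cdot)$ is a probability measure on $\{w_B=y\}$.

\begin{definition}
An \emph{antichain} is a Borel set containing no two points $y'<y$. We call $\Lambda$ \emph{antichain-free} if every $\nu_B$ vanishes on antichains.
\end{definition}

Our two main classes are shock models of this kind.

\emph{Max-stable vectors.} We transform the margins to standard Fr\'echet, which does not affect conditional independence. Then $\ell_v=0$ and $t\Lambda$ is the image of $\Lambda$ under $w\mapsto tw$. In polar coordinates, $\Lambda$ is the product of $\varrho^{-2}d\varrho$ and a finite spectral measure \cite[Chapter~5]{Res}.

\emph{Max-linear models.} The innovation $Z_r$ is the largest point of a Poisson process with atom-free intensity $\eta_r$, where $\eta_r(z,\infty)=-\log\P(Z_r\le z)$. Let $a^r$ be column $r$ of $A$. Then $\Lambda$ is the sum over $r$ of the images of $\eta_r$ under $z\mapsto za^r$.

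In both cases $\nu_B$ is a mixture of atom-free measures on rays from the origin. An antichain in $U_B$ meets each ray at most once, so $\Lambda$ is antichain-free.

\subsection{Conditional independence}
Fix $K\subseteq V$. We write $\P_x$ for a regular conditional distribution of the shocks given $X_K=x$, and $X_I\ci X_J\cd X_K=x$ if $X_I$ and $X_J$ are independent under $\P_x$. The words ``almost every $x$'' refer to the law of $X_K$, which determines $\P_x$ only up to a null set. The context-free statement $X_I\ci X_J\cd X_K$ holds if and only if the context-specific one holds for almost every $x$.

\section{Auxiliary graphs}\label{sec:graphs}

We use one graph that depends on the context and one that does not.

\begin{definition}\label{def:shock}
For $v\notin K$, let $\alpha_v=\alpha_v(x)$ be the left endpoint of the law of $X_v$ under $\P_x$. A shock $w$ \emph{reaches} $v\notin K$ if $w_v>\alpha_v$, and it \emph{reaches} $k\in K$ if $w_k=x_k$. The \emph{shock graph} $\G(x)$ has node set $V$. Distinct nodes $u,v$ are adjacent if
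\[
\P_x(\text{some shock reaches both $u$ and $v$})>0 .
\]
\end{definition}

The shock graph takes over the role of the source DAG, and the thresholds $\alpha_v$ that of the constants in the compact representation of \cite[Section~4.2]{AKLT}.

\begin{definition}
The \emph{dependence graph} $\G_0$ joins distinct $u,v\in V$ if $\Lambda(w_u>0,w_v>0)>0$.
\end{definition}

For a max-stable vector, $u$ and $v$ are adjacent in $\G_0$ exactly when $X_u$ and $X_v$ are dependent \cite[Chapter~5]{Res}. A shock is positive at every node that it reaches, so
\begin{equation}\label{eq:inclusion}
\G(x)\subseteq\G_0\quad\text{for almost every }x.
\end{equation}

\section{Representing the conditional distribution}\label{sec:rep}

We treat all powers of $X$ at once. The measures $\nu_B$ and the kernels $Q_B$ always refer to $\Lambda$ itself.

\subsection{Basic representation}
The \emph{hitting scenario} $\Theta$ is the random partition of $K$ in which two nodes share a block if the same shock attains the maximum at both. The shock $w^B$ belonging to a block $B$ is \emph{extremal}, and all other shocks are \emph{subextremal}. For a partition $\pi$ of $K$ put $\nu_\pi=\bigotimes_{B\in\pi}\nu_B$. Let $F(x)=\P(X_K\le x)$, which is positive on $U_K$, and let $M_\emptyset$ be the restriction of $\Lambda$ to $\{w_K<x\}$. The next formula is that of \cite{DE}; we recall its proof.

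\begin{proposition}\label{prop:basic}
In the $t$-th power of $X$, the joint law of $X_K$ and $(w^B)_{B\in\pi}$ on the event $\{\Theta=\pi\}$ is
\begin{equation}\label{eq:basic}
t^{|\pi|}F(x)^t\,\nu_\pi(dx)\prod_{B\in\pi}\mathbf 1\{w^B_{K\setminus B}<x_{K\setminus B}\}\,Q_B(x_B,dw^B).
\end{equation}
Given these variables, the subextremal shocks form a Poisson process with intensity $tM_\emptyset$.
\end{proposition}

\begin{proof}
Up to a null set, $\Theta=\pi$ means that there is a tuple of distinct shocks $(w^B)_{B\in\pi}$, necessarily unique, with the following property. Setting $x_B=w^B_B$, we have $x\in U_K$ and $w^B_{K\setminus B}<x_{K\setminus B}$, and all other shocks satisfy $w_K<x$. Apply the multivariate Mecke formula \cite[Theorem~4.4]{LP} to the sum over such tuples. A Poisson process with intensity $t\Lambda$ lies in $\{w_K<x\}$ with probability $F(x)^t$, and conditionally on this it has intensity $tM_\emptyset$.
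\end{proof}

\subsection{Compact representation}
The measures $\nu_\pi$ may be mutually singular, so \eqref{eq:basic} does not yet give the conditional law of $\Theta$ in product form. We first find a reference measure that is itself a product. A partition counts as coarser than itself.

\begin{lemma}\label{lem:finest}
There are disjoint Borel sets $\Omega_\sigma\subseteq U_K$, indexed by the partitions $\sigma$ of $K$, whose union has full measure for every $\nu_\pi$ and which have the following property. On $\Omega_\sigma$ we have $\nu_\pi\ll\nu_\sigma$ for all $\pi$, and $\nu_\pi(\Omega_\sigma)=0$ unless $\pi$ is coarser than $\sigma$.
\end{lemma}

\begin{proof}
Let $\tau=\sum_\pi\nu_\pi$ and $d_\pi=d\nu_\pi/d\tau$. Fix $\pi$ and $\pi'$ such that $\{d_\pi>0,d_{\pi'}>0\}$ is not $\tau$-null. Let $\mu$ be a probability measure equivalent to the restriction of $\tau$ to this set, and denote its marginals by $\mu_B$.

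Since $\mu\ll\nu_\pi$, each $\mu_B$ with $B\in\pi$ has a density with respect to $\nu_B$. The measure $\mu$ is carried by the set where all these densities are positive, so $\mu\ll\bigotimes_{B\in\pi}\mu_B$. Projecting $\mu\ll\nu_{\pi'}$ onto $B$ gives $\mu_B\ll\bigotimes_{B'}\nu_{B\cap B'}$, where $B'$ runs through the blocks of $\pi'$ that meet $B$. Together these yield $\mu\ll\nu_{\pi\wedge\pi'}$, where $\pi\wedge\pi'$ is the common refinement. Thus $d_{\pi\wedge\pi'}>0$ holds $\tau$-almost everywhere on $\{d_\pi>0,d_{\pi'}>0\}$.

It follows that for $\tau$-almost every $x$ the set $\{\pi:d_\pi(x)>0\}$ has a finest element. Let $\Omega_\sigma$ be the set where this element is $\sigma$.
\end{proof}

For $x\in\Omega_\sigma$ we call the blocks of $\sigma$ the \emph{cells} of the context, and denote them by $b,b'$. From now on, partitions of $K$ are coarser than $\sigma$, and $B$ is a union of cells. For $B\ne\emptyset$ put $\nu_{\sigma,B}=\bigotimes_{b\subseteq B}\nu_b$, and let $h_B$ be the density of the absolutely continuous part of $\nu_B$ with respect to $\nu_{\sigma,B}$. Define the finite measures
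\[
L_B(x_B,dw)=h_B(x_B)\,Q_B(x_B,dw),\qquad
M_B(dw)=\mathbf 1\{w_{K\setminus B}<x_{K\setminus B}\}\,L_B(x_B,dw).
\]
With $L_\emptyset=\Lambda$, the second formula also gives $M_\emptyset$. We suppress the dependence of $M_B$ on $x$ and write $|M_B|=M_B(E)$. For a Borel set $D\subseteq E$ let
\[
\omega_D(\pi)=\prod_{B\in\pi}M_B(E\setminus D),\qquad
\Xi_t(D)=\sum_\pi t^{|\pi|}\omega_D(\pi).
\]

\begin{proposition}\label{prop:compact}
On $\Omega_\sigma$, the law of $X_K$ in the $t$-th power of $X$ has density $F(x)^t\,\Xi_t(\emptyset)$ with respect to $\nu_\sigma$. A version $\P^t_x$ of the conditional distribution given $X_K=x$ is as follows.
\begin{enumerate}
\item[(a)] $\Theta=\pi$ with probability $t^{|\pi|}\omega_\emptyset(\pi)/\Xi_t(\emptyset)$.
\item[(b)] Given $\Theta=\pi$, the extremal shocks $w^B$ are independent with laws $M_B/|M_B|$.
\item[(c)] The subextremal shocks form an independent Poisson process with intensity $tM_\emptyset$.
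\end{enumerate}
In particular,
\begin{equation}\label{eq:void}
\P^t_x(\text{no shock lies in }D)=e^{-tM_\emptyset(D)}\,\Xi_t(D)/\Xi_t(\emptyset).
\end{equation}
\end{proposition}

\begin{proof}
Multiplying the Lebesgue decompositions of the $\nu_B$ shows that $\nu_\pi$ is the sum of $\prod_{B\in\pi}h_B(x_B)\,\nu_\sigma(dx)$ and a measure singular to $\nu_\sigma$. By Lemma~\ref{lem:finest} the singular part vanishes on $\Omega_\sigma$. Now substitute in \eqref{eq:basic}.
\end{proof}

We take $\P_x=\P^1_x$. The proposition shows that the null sets of contexts, the thresholds $\alpha_v(x)$ and the graph $\G(x)$ are the same for all powers.

The next lemma is what rules out accidental independence. Informally, a shock that reaches several cells can be perturbed so that it reaches only some of them.

\begin{lemma}\label{lem:heredity}
Let $\Lambda$ be antichain-free. For almost every $x$, all unions of cells $B'\subseteq B$ (including $B'=\emptyset$) and all open sets $O\subseteq E$,
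\begin{equation}\label{eq:heredity}
M_B(O)>0\implies M_{B'}(O)>0.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $B=B'\cup b$ for a cell $b\not\subseteq B'$. Write $x_B=(x',y)$ with $y=x_b$. Since $h_B\,\nu_{\sigma,B}\le\nu_B$, we have the inequality of measures
\[
\nu_{\sigma,B'}(dx')\int\nu_b(dy)\,L_B((x',y),dw)\le\nu_{B'}(dx')\,Q_{B'}(x',dw).
\]
The left side vanishes on sets of $x'$ that are $\nu_{\sigma,B'}$-null, so we may drop the singular part of $\nu_{B'}$ on the right. Hence, for $\nu_{\sigma,B'}$-almost every $x'$,
\begin{equation}\label{eq:dominate}
\int\nu_b(dy)\,L_B((x',y),\cdot)\le L_{B'}(x',\cdot).
\end{equation}
For $B'=\emptyset$ there is no $x'$, and \eqref{eq:dominate} is immediate.

Fix such an $x'$ and a set $O_1$ from a countable base of the topology of $E$. Let $\nu'$ be the restriction of $\nu_b$ to $T=\{y:L_B((x',y),O_1)>0\}$, and let $N$ be the set of $y\in T$ with $\nu'(\{y':y'<y\})=0$. If $y\in N$, the open set $\{y':y'<y\}$ misses the support of $\nu'$. Thus $N\cap\operatorname{supp}\nu'$ is an antichain, and $\nu_b(N)=0$. For $y\in T\setminus N$, \eqref{eq:dominate} gives $L_{B'}(x',O_1\cap\{w_b<y\})>0$. By Fubini's theorem, for $\nu_\sigma$-almost every $x$ and all $O_1$ in the base,
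\[
L_B(x_B,O_1)>0\implies L_{B'}(x_{B'},O_1\cap\{w_b<x_b\})>0.
\]
Now suppose $M_B(O)>0$. The open set $O\cap\{w_{K\setminus B}<x_{K\setminus B}\}$ contains some $O_1$ with $L_B(x_B,O_1)>0$. Then $M_{B'}(O)\ge L_{B'}(x_{B'},O_1\cap\{w_b<x_b\})>0$.
\end{proof}

Call $x$ \emph{typical} if $\Xi_1(\emptyset)>0$ and \eqref{eq:heredity} holds. For antichain-free $\Lambda$, almost every context is typical. Call two distinct cells \emph{adjacent} if $M_{b\cup b'}\ne0$.

\begin{corollary}\label{cor:edges}
Let $x$ be typical. Then $|M_b|>0$ for every cell. For distinct nodes $i,j\notin K$, $k\in b$ and $k'\in b'$, the edges of $\G(x)$ are as follows.
\begin{enumerate}
\item[(a)] $i$ and $j$ are adjacent if and only if $M_\emptyset(w_i>\alpha_i,w_j>\alpha_j)>0$.
\item[(b)] $i$ and $k$ are adjacent if and only if $M_b(w_i>\alpha_i)>0$.
\item[(c)] $k$ and $k'$ are adjacent if and only if $b=b'$ or the cells $b,b'$ are adjacent.
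\end{enumerate}
\end{corollary}

\begin{proof}
Some partition has positive weight, so \eqref{eq:heredity} with $O=E$ gives $|M_b|>0$ for all $b$. Hence $\sigma$ has positive probability, and so has every partition obtained from $\sigma$ by merging two adjacent cells. This gives the ``if'' parts. For the ``only if'' parts, apply \eqref{eq:heredity} with $B'=\emptyset$, $B'=b$ and $B'=b\cup b'$, respectively.
\end{proof}

\section{The Markov property}\label{sec:markov}

Separation implies independence without any assumption on $\Lambda$.

\begin{theorem}[Context-specific Markov property]\label{thm:markov}
Let $X$ be a shock model and let $I,J,K\subseteq V$ be disjoint. For almost every $x$,
\[
I\perp J\cd K\text{ in }\G(x)\implies X_I\ci X_J\cd X_K=x.
\]
\end{theorem}

\begin{proof}
Let $K_1$ be the set of nodes in $K$ joined to $I$ by a path with inner nodes in $K$, and let $K_2=K\setminus K_1$. By separation there is no edge between $I\cup K_1$ and $J\cup K_2$. So $\P_x$-almost surely no shock reaches both of these sets.

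In particular, every block of $\Theta$ lies in $K_1$ or in $K_2$. Since $\omega_\emptyset(\pi)$ is a product over blocks, Proposition~\ref{prop:compact} shows that the extremal shocks for $K_1$ are independent of those for $K_2$. The sets $D_I=\{w_I\not\le\alpha_I\}$ and $D_J=\{w_J\not\le\alpha_J\}$ have an $M_\emptyset$-null intersection. Hence the subextremal shocks in $D_I$ and those in $D_J$ are independent of each other, and of the extremal shocks.

Almost surely, $X_i$ is the maximum of $\alpha_i$ and the $i$-th coordinates of the shocks that reach $i$. Thus $X_I$ is a function of the extremal shocks for $K_1$ and the subextremal shocks in $D_I$. Likewise $X_J$ is a function of the extremal shocks for $K_2$ and the subextremal shocks in $D_J$.
\end{proof}

\section{Completeness}\label{sec:complete}

\subsection{The context-specific case}
A common shock creates positive dependence, whereas competition for an observed value creates negative dependence. We must show that these effects, summed over all hitting scenarios, do not cancel. The next lemma isolates the contribution of the shortest paths.

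\begin{lemma}\label{lem:poly}
Let $x$ be typical, with $n$ cells. Let $D,D'\subseteq E$ be open with $M_\emptyset(D\cap D')=0$, and suppose that
\[
\beta_b=M_b(D)/|M_b|<1,\qquad\beta'_b=M_b(D')/|M_b|<1
\]
for all cells $b$. Suppose that $\cS=\{b:\beta_b>0\}$ and $\cS'=\{b:\beta'_b>0\}$ are at finite distance $d\ge0$ in the adjacency graph of the cells. Then the coefficient of $t^{2n-d}$ in
\[
\Delta(t)=\Xi_t(D\cup D')\,\Xi_t(\emptyset)-\Xi_t(D)\,\Xi_t(D')
\]
is non-zero.
\end{lemma}

\begin{proof}
We use three consequences of \eqref{eq:heredity}. First, $M_B(D\cap D')=0$ for all $B$. Second, $M_B(D)=0$ unless all cells of $B$ lie in $\cS$, and similarly for $D'$ and $\cS'$. Third, if $M_B\ne0$, the cells of $B$ are pairwise adjacent.

If $d=0$, the coefficient is
\[
\prod_b|M_b|^2\,\Big(\prod_b(1-\beta_b-\beta'_b)-\prod_b(1-\beta_b)(1-\beta'_b)\Big).
\]
This is negative, because $0\le1-\beta_b-\beta_b'\le(1-\beta_b)(1-\beta_b')$, the upper bound is positive, and the second inequality is strict for $b\in\cS\cap\cS'$.

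Now let $d\ge1$ and write
\begin{equation}\label{eq:pairs}
\Delta(t)=\sum_{\pi,\pi'}t^{|\pi|+|\pi'|}\big(\omega_{D\cup D'}(\pi)\,\omega_\emptyset(\pi')-\omega_D(\pi)\,\omega_{D'}(\pi')\big).
\end{equation}
Only partitions whose blocks all have $M_B\ne0$ contribute, and we restrict to these. Call $(\pi,\pi')$ \emph{linked} if some block of their finest common coarsening $\pi\vee\pi'$ contains a cell of $\cS$ and a cell of $\cS'$.

\emph{Unlinked pairs cancel.} For an unlinked pair, let $K'$ be the union of the blocks of $\pi\vee\pi'$ that contain a cell of $\cS'$. Exchange the restrictions of $\pi$ and $\pi'$ to $K'$ to get a pair $(\tilde\pi,\tilde\pi')$. This is an involution that preserves $\pi\vee\pi'$ and $|\pi|+|\pi'|$. Blocks inside $K'$ have $M_B(D)=0$, and blocks outside $K'$ have $M_B(D')=0$. Therefore
\[
\omega_{D\cup D'}(\pi)\,\omega_\emptyset(\pi')=\omega_D(\tilde\pi)\,\omega_{D'}(\tilde\pi'),
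\]
and the unlinked pairs sum to zero in \eqref{eq:pairs}.

\emph{Linked pairs of highest degree.} If $n_B$ is the number of cells in $B$, then
\[
2n-|\pi|-|\pi'|=\sum_{B\in\pi}(n_B-1)+\sum_{B\in\pi'}(n_B-1).
\]
A linked pair contains a chain of overlapping blocks leading from $\cS$ to $\cS'$. Each block is a clique, so at least $d$ distinct blocks of the chain have $n_B\ge2$. Hence $|\pi|+|\pi'|\le2n-d$. Equality holds exactly when the blocks with $n_B\ge2$ are the edges $e_1,\dots,e_d$ of a shortest path $b_0,\dots,b_d$ from $\cS$ to $\cS'$, each used once. Consecutive edges overlap, so they belong alternately to $\pi$ and $\pi'$. Thus each shortest path gives exactly two pairs.

Fix such a path. Its only cell in $\cS$ is $b_0$ and its only cell in $\cS'$ is $b_d$, so $M_{e_m}(D\cup D')=0$ for all $m$. A cell $b$ off the path is a block of both partitions, and $\beta_b\beta_b'=0$. It therefore contributes $|M_b|^2(1-\beta_b)(1-\beta'_b)$ to both products in \eqref{eq:pairs}. All terms consequently share the positive factor
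\[
|M_{b_0}|\,|M_{b_d}|\prod_{m=1}^d|M_{e_m}|\prod_{b\text{ off the path}}|M_b|^2(1-\beta_b)(1-\beta'_b).
\]
Put $\beta=\beta_{b_0}$ and $\beta'=\beta'_{b_d}$. Each of $b_0$ and $b_d$ is a block of exactly one of $\pi,\pi'$. If $d$ is odd, they are blocks of the same partition, and after removing the common factor the two pairs contribute
\[
\big((1-\beta)(1-\beta')-(1-\beta)\big)+\big(1-(1-\beta')\big)=\beta\beta'.
\]
If $d$ is even, they are blocks of different partitions, and the contribution is
\[
\big((1-\beta)-(1-\beta)(1-\beta')\big)+\big((1-\beta')-1\big)=-\beta\beta'.
\]
All shortest paths thus contribute non-zero terms of the same sign $(-1)^{d-1}$.
\end{proof}

\begin{theorem}[Completeness for almost all powers]\label{thm:powers}
Let $\Lambda$ be antichain-free and let $I,J,K\subseteq V$ be disjoint. For every $t>0$ outside a countable set, and almost every $x$, the vectors $X_I$ and $X_J$ are independent under $\P_x^t$ if and only if $I\perp J\cd K$ in $\G(x)$.
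\end{theorem}

\begin{proof}
The ``if'' part is Theorem~\ref{thm:markov}. Let $x$ be typical, and suppose that $\G(x)$ has a connecting path from $i\in I$ to $j\in J$. Put $D=\{w_i>s\}$ and $D'=\{w_j>s'\}$, where $s>\alpha_i$ and $s'>\alpha_j$. We take $s,s'$ so close to $\alpha_i,\alpha_j$ that each $M_B$ charges $D$, $D'$ or $D\cap D'$ whenever it charges the corresponding set with thresholds $\alpha_i,\alpha_j$.

Since $\P_x(X_i<s)>0$, we have $M_\emptyset(D)<\infty$, and some partition has $M_B(w_i<s)>0$ for all its blocks. By \eqref{eq:heredity}, $M_b(E\setminus D)>0$ for every cell. The same holds for $D'$. By \eqref{eq:void}, independence of $X_i$ and $X_j$ under $\P^t_x$ implies
\begin{equation}\label{eq:identity}
e^{tM_\emptyset(D\cap D')}\,\Xi_t(D\cup D')\,\Xi_t(\emptyset)=\Xi_t(D)\,\Xi_t(D').
\end{equation}
The right side is a non-zero polynomial in $t$.

If $i$ and $j$ are adjacent, then $M_\emptyset(D\cap D')>0$ by Corollary~\ref{cor:edges}. The left side of \eqref{eq:identity} then vanishes identically or grows exponentially. If they are not adjacent, then $M_\emptyset(D\cap D')=0$, and by Corollary~\ref{cor:edges} the connecting path shows that Lemma~\ref{lem:poly} applies. In both cases the two sides of \eqref{eq:identity} are different entire functions of $t$. They agree at only finitely many points of any bounded interval.

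Let $N_t$ be the set of typical $x$ at which $I$ and $J$ are connected but $X_I,X_J$ are independent under $\P^t_x$. Suppose that $\P(X_K\in N_t)>0$ for uncountably many $t$. Then for some $\varepsilon>0$ this probability exceeds $\varepsilon$ for infinitely many $t$ in a bounded interval. By Fatou's lemma some $x$ lies in infinitely many of these $N_t$, a contradiction.
\end{proof}

For our two main classes there are no exceptional powers.

\begin{theorem}[Context-specific completeness]\label{thm:main}
Let $X$ be a max-stable vector with non-degenerate margins or a max-linear model \eqref{eq:ml}, and let $I,J,K\subseteq V$ be disjoint. For almost every $x$,
\[
X_I\ci X_J\cd X_K=x\iff I\perp J\cd K\text{ in }\G(x).
\]
In the max-linear case no two cells are adjacent, and $\Theta=\sigma$ almost surely under $\P_x$.
\end{theorem}

\begin{proof}
\emph{Max-stable case.} The $t$-th power of $X$ is obtained by multiplying all shocks by $t$. This changes neither conditional independence nor the edges of the shock graph, apart from relabelling the context $x$ as $tx$. So the equivalence in Theorem~\ref{thm:powers}, being true for one $t$, is true for $t=1$.

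\emph{Max-linear case.} If $B$ consists of at least two cells, then $\nu_B$ is carried by finitely many rays. These are null for the product $\nu_{\sigma,B}$ of atom-free measures, so $h_B=0$. This proves the last assertion, and shows that $\Xi_t(D)=t^n\omega_D(\sigma)$ for all $D$.

Let $x$ be typical, and let $i,j,D,D'$ be as in the previous proof. If $i$ and $j$ are not adjacent, Lemma~\ref{lem:poly} applies with $d=0$. Then $\Delta(t)$ is a non-zero multiple of $t^{2n}$, and \eqref{eq:identity} fails at $t=1$. If $\omega_{D\cup D'}(\sigma)=0$, it fails as well.

In the remaining case, $\omega_{D\cup D'}(\sigma)>0$ and $0<M_\emptyset(D\cap D')\le M_\emptyset(D\cup D')<\infty$. With positive probability there is then exactly one shock $w$ in $D\cup D'$, and it is subextremal and lies in $D\cap D'$. On this event $(X_i,X_j)=(w_i,w_j)$, and the law of this pair is atom-free and carried by finitely many rays in $(0,\infty)^2$. By Fubini's theorem, the restriction of a product measure to such a ray is purely atomic. Hence $X_i$ and $X_j$ are dependent under $\P_x$.
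\end{proof}

Separation of two sets is separation of all pairs, which gives the composition property.

\begin{corollary}\label{cor:composition}
For $X$ as in Theorem~\ref{thm:main}, $X_I\ci X_J\cd X_K$ holds if and only if $X_i\ci X_j\cd X_K$ for all $i\in I$ and $j\in J$.
\end{corollary}

\begin{example}[Bridge]\label{ex:bridge2}
Return to Example~\ref{ex:bridge} with $K=\{2,3\}$. No shock is positive at both $1$ and $4$. In the logistic case $\nu_{\{2,3\}}$ has a positive density, so $\{2\}$ and $\{3\}$ are adjacent cells. The measure $M_{\{2\}}$ charges both $\{w_1=0\}$ and the point $(x_2,x_2,0,0)$. So $\alpha_1=0$ and $1$ is adjacent to $2$; similarly $4$ is adjacent to $3$. Thus $X_1$ and $X_4$ are dependent in almost every context.

If instead $Y_2=Y_3$, the edge between $2$ and $3$ is present only when $x_2=x_3$. In that case the extremal shock is $(0,x_2,x_2,0)$, so $1$ and $4$ are isolated. \halmos
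\end{example}

Theorem~\ref{thm:main} does not extend to all shock models. The first example below shows that exceptional powers occur even when $\Lambda$ has a smooth density. The second shows that Theorem~\ref{thm:powers} needs its hypothesis on antichains.

\begin{example}[Frailty]\label{ex:frailty}
Let $X_3$ be standard exponential, and let $X_1=X_3Y_1$ and $X_2=X_3Y_2$, with $Y_1,Y_2$ standard Fr\'echet and $X_3,Y_1,Y_2$ independent. Then $X_1\ci X_2\cd X_3$. With $\theta=1+1/s_1+1/s_2$ we have $\P(X\le s)=(1-e^{-\theta s_3})/\theta$.

The function $\varphi(y)=y/(e^y-1)$ decreases to $0$ and has $\varphi''>0$. Hence for each $y>0$ the map $(s_1,s_2)\mapsto\varphi(\theta y)/\varphi(y)$ is a distribution function with a positive density. Let $\Lambda$ give $w_3$ the measure $dy/(e^y-1)$, and give $(w_1,w_2)$ this distribution when $w_3=y$. Then
\[
\Lambda(w\not\le s)=\int_{s_3}^\infty\frac{dy}{e^y-1}+\int_0^{s_3}\Big(\frac1{e^y-1}-\frac{\theta}{e^{\theta y}-1}\Big)dy=-\log\frac{1-e^{-\theta s_3}}{\theta}.
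\]
So $X$ is a shock model whose exponent measure has a positive density. This measure is antichain-free, and $1$ and $2$ are adjacent in $\G(x_3)$ for all $x_3$. \halmos
\end{example}

\begin{example}[Antidiagonal]\label{ex:antidiagonal}
Let $U$ be uniform on $(0,1)$ and let $\xi,\xi'$ be standard exponential, all independent. On $V=\{1,\dots,5\}$ let $\Lambda$ be the sum of the law of $(U,1-U,\xi,\xi',0)$, the law of $(0,0,\xi,0,\xi')$, and the measures $y^{-2}dy$ on the five axes. Take $K=\{1,2,3\}$.

The contexts with $x_1+x_2=1$ have positive probability. In almost all of them there is exactly one shock of the first kind, and $4,1,3,5$ is a connecting path in $\G(x)$. However, $X_4$ is determined by the coordinate $\xi'$ of that shock and by the shocks on the fourth axis. So it is independent of $X_5$ under $\P^t_x$ for every $t$. \halmos
\end{example}

\subsection{The context-free case for max-linear models}
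In this subsection $X=A\odot Z$, and the innovations are atom-free with support $(0,\infty)$, as in \cite{AKLT}. We may append the innovations to $X$ as further coordinates, so that every shock reveals its column. This does not alter the shock graph on $V$.

We begin by making the graph explicit. For a context $x$ and a column $r$ put
\[
\hat z_r=\min_{k\in K}\frac{x_k}{a_{kr}}\in(0,\infty],\qquad y^r=\hat z_ra^r,\qquad H_r=\{k\in K:y^r_k=x_k\}.
\]
Let $W_b$ be the set of columns that supply the extremal shock of the cell $b$ with positive $\P_x$-probability. Call $r$ \emph{high} for $v\notin K$ if $y^r_v>\alpha_v$. For innovations with densities, part (a) below goes back to \cite{WS}.

\begin{proposition}\label{prop:explicit}
For almost every $x$ the following hold.
\begin{enumerate}
\item[(a)] The cells are the maximal non-empty sets among the $H_r$, and $\emptyset\ne W_b\subseteq\{r:H_r=b\}$. Equality holds if the innovations have positive densities.
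\item[(b)] $\alpha_v=\max_b\min_{r\in W_b}y^r_v$ for $v\notin K$.
\item[(c)] Nodes $i,j\notin K$ are joined by a connecting path if and only if some column is high for both, or some $W_b$ contains a column high for $i$ and a column high for $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
If column $r$ supplies the extremal shock of $b$, then $Z_r=\hat z_r$, the shock is $y^r$, and $H_r=b$. Suppose some $H_r$ contains nodes $k,l$ in different cells. Then $a_{kg}Z_g/a_{kr}=a_{lg'}Z_{g'}/a_{lr}$ for two different columns $g,g'$, which is a null event. This identifies the cells. With positive densities, all columns whose restriction to $b$ is proportional to $x_b$ induce equivalent measures on the ray through $x_b$. So $M_b$ charges every $y^r$ with $H_r=b$. This proves (a).

The measure $M_\emptyset$ is the sum of the images of the restrictions of $\eta_r$ to $(0,\hat z_r)$. These restrictions charge every subinterval and are finite away from $0$. Now (b) follows from Proposition~\ref{prop:compact}. Part (c) follows from Corollary~\ref{cor:edges}, since no two cells are adjacent.
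\end{proof}

For positive densities, this decides any context-specific statement in $O(|V||W|)$ arithmetic operations. Problem~2 of \cite{AKLT} asks for an efficient computation of the source DAG; for the purpose of deciding independence, Proposition~\ref{prop:explicit} makes that computation unnecessary.

To remove the context we need the following notion.

\begin{definition}
Let $T\subseteq V$ and $m\in E$ with $m_T>0$. We say that $T$ \emph{controls} $l\in V$ at $m$ if, for all $z\in[0,\infty)^W$,
\[
(A\odot z)_T\le m_T\implies(A\odot z)_l\le m_l.
\]
\end{definition}

With $\bar z_g=\min_{v\in T}m_v/a_{vg}\in(0,\infty]$, this is equivalent to
\begin{equation}\label{eq:control}
a_{lg}\bar z_g\le m_l\quad\text{for all }g\in W.
\end{equation}
Control is unchanged when $m$ is multiplied by a positive constant.

\begin{definition}\label{def:open}
Let $i,j\notin K$ be distinct.
\begin{enumerate}
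\item[(a)] A column $r$ is an \emph{open fork} for $(i,j)$ if $a_{ir}a_{jr}>0$ and $\{i,j\}$ controls no node of $K$ at $a^r$.
\item[(b)] Let $k\in K$, and let $r,r'$ be columns with $a_{kr}a_{kr'}>0$. Put $p=a^r/a_{kr}$ and $q=a^{r'}/a_{kr'}$. The triple $(r,k,r')$ is an \emph{open collider} for $(i,j)$ if
\begin{enumerate}
\item[(i)] $p_i>q_i$ and $q_j>p_j$;
\item[(ii)] $p_l=q_l$ for every $l\in K$ that $\{i,j,k\}$ controls at $p\vee q$;
\item[(iii)] the laws of $a_{kr}Z_r$ and $a_{kr'}Z_{r'}$ are not mutually singular.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{theorem}[Context-free, arbitrary matrix]\label{thm:free}
Let $X=A\odot Z$, where the innovations are atom-free with support $(0,\infty)$. For disjoint $I,J,K\subseteq V$, we have $X_I\ci X_J\cd X_K$ if and only if no pair $(i,j)\in I\times J$ has an open fork or an open collider.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we must show that $i$ and $j$ are connected in $\G(X_K)$ with positive probability exactly when they have an open fork or an open collider.

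\medskip\noindent{\bf An open fork connects.}
Let $r$ be an open fork, and form $\bar z$ for $T=\{i,j\}$ and $m=a^r$. Put $Y=\bigvee_{g\ne r}Z_ga^g$. Every $l\in K$ violates \eqref{eq:control} for some $g$, and $g\ne r$ because $\bar z_r=1$. Take $Z_r$ near $1$ and each other $Z_g$ slightly below $\bar z_gZ_r$, or large if $\bar z_g=\infty$. This shows that the event
\[
Y_{\{i,j\}}<Z_ra^r_{\{i,j\}},\qquad Y_K>Z_ra^r_K
\]
has positive probability. On it, the subextremal shock $Z_ra^r$ attains $X_i$ and $X_j$. Under $\P_x$, almost surely no subextremal shock has a positive coordinate equal to $\alpha_i$ or $\alpha_j$. So this shock reaches both nodes.

\medskip\noindent{\bf An open collider connects.}
Let $(r,k,r')$ be an open collider, and form $\bar z$ for $T=\{i,j,k\}$ and $m=p\vee q$. Let $B\ni k$ be the set of controlled nodes in $K$. Put
\[
R=a_{kr}Z_r,\qquad R'=a_{kr'}Z_{r'},\qquad\rho=R\vee R',\qquad Y=\bigvee_{g\ne r,r'}Z_ga^g,
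\]
so that $X=Rp\vee R'q\vee Y$. Consider the event
\[
N=\{Y_l<\rho m_l\text{ for }l\in B\cup\{i,j\},\quad Y_l>\rho m_l\text{ for }l\in K\setminus B\}.
\]
The columns $r$ and $r'$ never violate \eqref{eq:control}, since $\bar z_ra^r\le p$ and $\bar z_{r'}a^{r'}\le q$. Taking the other $Z_g$ slightly below $\rho\bar z_g$ shows that $N$ has positive probability for every fixed value of $\rho$. By (ii), on $N$ we have $X_K=(\rho m_B,Y_{K\setminus B})$, a function of $(\rho,Y)$.

By (iii) there is a non-zero finite measure $\kappa$ that is absolutely continuous with respect to the laws of both $R$ and $R'$. The innovations have full support, so $\kappa\otimes\operatorname{law}(Y)$ is absolutely continuous with respect to the law of $(\rho,Y)$ on $\{R>R'\}$, and also on $\{R'>R\}$. Restrict this product measure to $N$ and map it to $X_K$. The image is non-zero and absolutely continuous with respect to the law of $X_K$ on each of the events
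\[
N_1=N\cap\{R>R'\},\qquad N_2=N\cap\{R'>R\}.
\]
Hence $\P_x(N_1)>0$ and $\P_x(N_2)>0$ for a set of contexts of positive probability.

On $N_2$ we have $X_i<x_kp_i$ by (i), so $\alpha_i<x_kp_i$. On $N_1$ the shock $Rp=x_kp$ therefore reaches both $i$ and $k$. By symmetry $j$ is also adjacent to $k$.

\medskip\noindent{\bf A connection yields an open fork or collider.}
Suppose that $i$ and $j$ are connected with positive probability. If (iii) fails for $(r,k,r')$, the value of $x_k$ almost surely excludes one of $r,r'$ from supplying the shock at $k$. We can therefore fix a context in which $i$ and $j$ are connected, Proposition~\ref{prop:explicit} holds, and (iii) holds whenever $k\in b$ and $r,r'\in W_b$.

Call $(r,r')$ a \emph{rival pair} if $r,r'$ lie in the same $W_b$, $r$ is high for $i$, $r'$ is high for $j$, and
\[
y^r_i>y^{r'}_i,\qquad y^{r'}_j>y^r_j.
\]
By Proposition~\ref{prop:explicit}(b), every $W_b$ contains a column not high for $i$ and a column not high for $j$.

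\emph{Case I: there is no rival pair.} Then in each $W_b$ one of the two columns just mentioned is high for neither node, since otherwise they would form a rival pair. Let $y$ be the maximum of the vectors $y^g$ over one such column $g$ from each cell. Then $y_K=x$, $y_i\le\alpha_i$ and $y_j\le\alpha_j$.

Moreover, some column $r$ is high for both nodes. This follows from Proposition~\ref{prop:explicit}(c): if $r,r'\in W_b$ are high for $i$ and $j$ respectively but are not rivals, then one of them is high for both. Choose $z<\hat z_r$ with $za_{ir}>\alpha_i$ and $za_{jr}>\alpha_j$. The vector $y$ lies below $za^r$ at $i$ and $j$, and strictly above it on $K$. So $r$ is an open fork.

\emph{Case II: there is a rival pair.} Choose one, $(r,r')$, with $y^r_i$ maximal. Let $b$ be its cell and take $k\in b$. Then $m=y^r\vee y^{r'}$ equals $x_k(p\vee q)$, conditions (i) and (iii) hold, and $p_l=q_l$ for $l\in b$. It remains to show that a node $l$ in another cell $b'$ is not controlled at $m$.

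Take $g\in W_{b'}$ not high for $i$ and $g'\in W_{b'}$ not high for $j$. If $y^g_j>m_j$ and $y^{g'}_i>m_i$, then $(g',g)$ is a rival pair, contradicting maximality. So one of the vectors $y^g,y^{g'}$ is at most $m$ at both $i$ and $j$. It is also at most $x_k=m_k$ at $k$, while at $l$ it equals $x_l>m_l$. Thus $l$ is not controlled, and $(r,k,r')$ is an open collider.
\end{proof}

For positive densities (iii) is automatic. By \eqref{eq:control}, the criterion can then be checked in $O(|K|^2|W|^3)$ operations for each pair $(i,j)$ when $K\ne\emptyset$.

We now specialize to $A=C^*$. We only assume that every directed cycle of $C$ has weight less than one, so DAGs are included. Then $c^*_{vv}=1$ and $c^*_{vl}c^*_{lr}\le c^*_{vr}$. Write $r\crit v$ if
\[
r\notin K,\qquad c^*_{vr}>0,\qquad c^*_{vl}c^*_{lr}<c^*_{vr}\ \text{ for all }l\in K\setminus\{v\}.
\]
For a DAG and $r\notin K$, this says that $r=v$ or that $r\to v$ is an edge of the critical DAG of \cite{AKLT}.

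\begin{corollary}[Bayesian networks]\label{cor:network}
Let $X=C^*\odot Z$ be as above. Then $X_I\ci X_J\cd X_K$ fails if and only if, for some $i\in I$ and $j\in J$, one of the following holds.
\begin{enumerate}
\item[(a)] There is a node $r$ with $r\crit i$ and $r\crit j$.
\item[(b)] There are nodes $r,r'$ and $k\in K$ with $r\crit i$, $r\crit k$, $r'\crit k$, $r'\crit j$ and
\begin{equation}\label{eq:minors}
c^*_{ir}c^*_{kr'}>c^*_{ir'}c^*_{kr},\qquad c^*_{jr'}c^*_{kr}>c^*_{jr}c^*_{kr'},
\end{equation}
such that the laws of $c^*_{kr}Z_r$ and $c^*_{kr'}Z_{r'}$ are not mutually singular.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $T$ controls $l$ at $m$ if and only if $c^*_{vl}m_l\ge m_v$ for some $v\in T$. Necessity is \eqref{eq:control} with $g=l$, and sufficiency follows from $(C^*\odot z)_v\ge c^*_{vl}(C^*\odot z)_l$. Hence (a) describes the open forks. Also, \eqref{eq:minors} is condition (i) of Definition~\ref{def:open}.

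Assume (b) and put $m=p\vee q$. For $l\in K$ we have $c^*_{il}p_l<p_i$ and $c^*_{il}q_l\le q_i<p_i$, so $c^*_{il}m_l<m_i$. Similarly $c^*_{jl}m_l<m_j$, and $c^*_{kl}m_l<m_k$ if $l\ne k$. So $k$ is the only controlled node in $K$, and the collider is open.

Conversely, let $(r,k,r')$ be an open collider. If $c^*_{il}p_l=p_i$ for some $l\in K$, then $l$ is controlled. This gives $p_l=q_l$ and $q_i\ge c^*_{il}q_l=p_i$, contradicting (i). Hence $r\crit i$, and similarly $r'\crit j$.

Suppose that $r\crit k$ or $r'\crit k$ fails. Then some $l\in K\setminus\{k\}$ has $c^*_{kl}m_l=m_k$. So $l$ is controlled and $p_l=q_l>0$. The triple $(r,l,r')$ has the same vectors $p,q$ up to a common factor. It is again an open collider, because every node controlled by $l$ is controlled by $k$. We replace $k$ by $l$ and repeat. No node recurs, as that would give a cycle of weight one. The process therefore ends at a triple satisfying (b).
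\end{proof}

Thus forks in the critical DAG always connect, and for colliders the eigenvalue of a $|K|\times|K|$ matrix is replaced by two inequalities that involve no other observed node.

\begin{example}[Pentagon]
In Example~\ref{ex:pentagon} there is no open fork for $(1,2)$, and the only possible collider is $(r,k,r')=(1,4,3)$. The first inequality in \eqref{eq:minors} is $c_{43}>0$ and the second is $c_{23}c_{41}>c_{25}c_{51}c_{43}$. So critical separation misses an independence on a set of weights with non-empty interior. This agrees with a remark in \cite[Section~6.2]{AKLT}, and shows that the generic converse quoted in \cite[Section~2]{BFHN} needs the additional condition \eqref{eq:minors}. \halmos
\end{example}

\subsection{The context-free case for max-stable densities}
When a density exists, the dependence graph alone decides every statement.

\begin{theorem}[Faithfulness]\label{thm:density}
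Let $X$ be a max-stable vector with a Lebesgue density. For disjoint $I,J,K\subseteq V$,
\[
X_I\ci X_J\cd X_K\iff I\perp J\cd K\text{ in }\G_0.
\]
\end{theorem}

\begin{proof}
Separation implies independence by \eqref{eq:inclusion} and Theorem~\ref{thm:markov}. For the converse, we show that a shortest connecting path $i=v_0,\dots,v_d=j$ in $\G_0$ lies in $\G(x)$ for a set of contexts of positive probability.

Apply \eqref{eq:basic} with any $S\subseteq V$ in place of $K$ and with $\pi=\{S\}$. This shows that $\nu_S$ is absolutely continuous. So on each face $E_S=\{w:w_v>0\iff v\in S\}$ the measure $\Lambda$ has a Lebesgue density $f_S$. Since $\nu_{\{k\}}(dy)=y^{-2}dy$, the cells are singletons for almost every $x$. Up to a positive factor, the restriction of $M_B$ to $E_S$, for $S\supseteq B$, is $f_S(x_B,w_{S\setminus B})\,dw_{S\setminus B}$ on $\{w_B=x_B,\ w_{K\setminus B}<x_{K\setminus B}\}$.

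Call $w\in E_S$ \emph{regular} if it is a Lebesgue density point of $\{f_S>0\}$. Then $\Lambda$-almost every point is regular, and by homogeneity positive multiples of regular points are regular. For $e=1,\dots,d$ choose a regular point $w^e$ that is positive at $v_{e-1}$ and $v_e$. It vanishes at the other nodes of the path, because its support is a clique of $\G_0$ and the path has no chords. Rescale these points so that $w^e_{v_e}=w^{e+1}_{v_e}$ for $e<d$. For each $k\in K$ choose a further regular point that is positive at $k$, and scale it to lie below $\bigvee_ew^e$ on the path. Let $x^0\in E$ be the maximum of all chosen points. Then $x^0$ agrees with $w^e$ at $v_{e-1}$ and $v_e$.

Let $w\in E_S$ be a chosen point and let $B\subseteq\{k\in K:w_k=x^0_k\}$. For each $v\in S\setminus B$ take the \emph{lower} interval $(w_v-2\varepsilon,w_v-\varepsilon)$; if $v\in\{i,j\}$ we also allow the \emph{upper} interval $(w_v,w_v+\varepsilon)$. Let $O$ be the set of points in $E_S$ whose coordinates in $S\setminus B$ lie in these intervals. For small $\varepsilon$ and $x$ in the cube $x^0_K+(-\varepsilon,\varepsilon)^K$, all points of $O$ are strictly below $x$ on $K\setminus B$. By regularity of $w$ and Fubini's theorem, $M_B(O)>0$ for all $x$ in the cube outside a set whose relative volume tends to $0$ with $\varepsilon$. There are finitely many choices of $w$, $B$ and the intervals. So for small $\varepsilon$, all these inequalities hold on a set of $x$ of positive Lebesgue measure.

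Consider such an $x$. Every $k\in K$ has a chosen point with $w_k=x^0_k$. Taking $B=\{k\}$ and lower intervals shows that $M_{\{k\}}$ charges $\{w_i\le x^0_i-\varepsilon,\ w_j\le x^0_j-\varepsilon\}$. By Proposition~\ref{prop:compact} the density of $X_K$ is then positive at $x$, and $\alpha_i<x_i^0$, $\alpha_j<x^0_j$. Finally take $w=w^e$ and $B=\{v_{e-1},v_e\}\cap K$, with upper intervals at $i$ and $j$. For typical $x$, Corollary~\ref{cor:edges} shows that $v_{e-1}$ and $v_e$ are adjacent in $\G(x)$. The result now follows from Theorem~\ref{thm:main}.
\end{proof}

An edge is a connecting path, so conditional independence implies independence, as in \cite{PS}. The converse holds exactly when there is no longer connecting path either.

\section{Outlook}\label{sec:outlook}

Theorem~\ref{thm:main} covers every max-stable law, but in the context-free case it asks for separation in almost all of the graphs $\G(x)$. We have reduced this to a finite check only for max-linear models with full-support innovations and for max-stable laws with a density.

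\begin{problem}
Find finite context-free criteria for other classes of spectral measures, such as those carried by finitely many smooth manifolds.
\end{problem}

The independence models of critical separation are organized by a polyhedral fan \cite{BFHN}. By Corollary~\ref{cor:network}, the probabilistic independence model of a network also depends on the signs of the minors in \eqref{eq:minors}.

\begin{problem}
Describe the resulting subdivision of the weight space, and determine which parts of a network can be recovered from its conditional independence statements.
\end{problem}

\end{document}
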